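# A short proof of the weak extension theorem for vector-valued functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruse, building on Bonet, Frerick and Jordá, proved that data with values in a locally complete space extend from a set of uniqueness if enough of their scalar components extend in a Fréchet–Schwartz space. We give a one-page proof that quotes only the bipolar theorem. A single inclusion between polars gives both the existence and the continuity of the extension. We also derive Kruse's four other extension theorems and his sequence space representation.

## 1. Introduction

### 1.1 The theorem

All spaces are Hausdorff locally convex spaces over $\mathbb K=\mathbb R$ or $\mathbb C$. Polars are absolute polars in the pairing of a space with its dual. The bipolar theorem says that $A^{\circ\circ}$ is the closed absolutely convex hull of $A$, the closure being weak\* if $A$ lies in the dual.

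We write $Y'_\kappa$ for $Y'$ with the topology of uniform convergence on absolutely convex compact sets. The space $Y\varepsilon E=L(Y'_\kappa,E)$ carries the topology of uniform convergence on equicontinuous sets. We need three definitions.

- $Y$ is a *Schwartz space* if for each zero neighbourhood $V$ there is a zero neighbourhood that is covered by finitely many translates of $\varepsilon V$ for every $\varepsilon>0$.
- $E$ is *locally complete* if each closed bounded absolutely convex set $B$ spans a Banach space $E_B$, normed by the gauge of $B$.
- A subspace $G\subset E'$ *determines boundedness* if every $\sigma(E,G)$-bounded set is bounded. Such a $G$ separates points, since its annihilator is a bounded subspace.

Kruse's setting [K] is as follows. Let $Y=\mathcal F(\Omega)\subset\mathbb K^\Omega$ have continuous point evaluations $\delta_z$, and let $\mathcal F(\Omega,E)\subset E^\Omega$. For $u\in Y\varepsilon E$ put $(Su)(z)=u(\delta_z)$. The two spaces are *$\varepsilon$-into-compatible* if $S$ embeds $Y\varepsilon E$ topologically in $\mathcal F(\Omega,E)$.

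Given linear maps $T_m^{\mathbb K}\colon Y\to\mathbb K^{\omega_m}$ and $T_m^E\colon\mathcal F(\Omega,E)\to E^{\omega_m}$, write
$$t_i(y)=(T_m^{\mathbb K}y)(z),\qquad t_i^E(F)=(T_m^EF)(z)\qquad\text{for } i=(m,z),\ z\in\omega_m .$$
This family is called

- *consistent* if $t_i\in Y'$, $Su\in\mathcal F(\Omega,E)$ and $t_i^E(Su)=u(t_i)$ for all $i$ and $u\in Y\varepsilon E$;
- *strong* if $e'\circ F\in Y$ and $t_i(e'\circ F)=e'(t_i^EF)$ for all $i$, $e'\in E'$ and $F\in\mathcal F(\Omega,E)$.

A set $U$ of indices is a *set of uniqueness* if $(t_i)_{i\in U}$ separates the points of $Y$. Finally, $\mathcal F_G(U,E)$ consists of the maps $f\colon U\to E$ such that

> **(W)** for each $g\in G$ there is $Rg\in Y$ with $t_i(Rg)=g(f(i))$ for all $i\in U$.

**Theorem A** ([K, Theorem 3.19]). *Let $Y=\mathcal F(\Omega)$ be a Fréchet–Schwartz space, $\varepsilon$-into-compatible with $\mathcal F(\Omega,E)$. Let $E$ be locally complete and let $G\subset E'$ determine boundedness. Let $U$ be a set of uniqueness for a strong, consistent family. Then for every $f\in\mathcal F_G(U,E)$ there is $F\in S(Y\varepsilon E)$ with $t_i^E(F)=f(i)$ for all $i\in U$.*

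This $F$ is unique in $\mathcal F(\Omega,E)$. Indeed, if $t_i^E(F)=0$ for all $i\in U$, then strength gives $e'\circ F=0$ for every $e'\in E'$.

By consistency, Theorem A follows from the next statement on taking $F=Su$.

**Theorem 1.** *Let $Y$ be a Fréchet–Schwartz space and let $(t_i)_{i\in U}\subset Y'$ separate its points. Let $E$ be locally complete, let $G\subset E'$ determine boundedness, and let $f\colon U\to E$ satisfy (W). Then there is $u\in Y\varepsilon E$ with $u(t_i)=f(i)$ for all $i\in U$.*

### 1.2 Earlier proofs

Extension theorems of this kind go back to Grothendieck and Gramsch [G]. For holomorphic functions they were developed by Arendt and Nikolski [AN] and Grosse-Erdmann [GE]. See [K2, §5.2] for a later account of the general theory.

Theorem 1 is a reformulation of [BFJ, Proposition 7], due to Bonet, Frerick and Jordá. Kruse proves Theorem A by quoting that proposition. For two other extension theorems he quotes [BFJ, Theorem 16] and [FJ, Lemma 9]. I refer to these three results as they are stated in [K], and use none of them.

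The shortest earlier route to Theorem 1 that I know goes through the theory of (DFS)-spaces. In my own outline, it has four ingredients.

1. $Y$ is reflexive, and its strong dual $Y'_b$ is an inductive limit of Banach spaces with compact linking maps.
2. A subspace of $Y'_b$ that is closed in each of these Banach spaces is closed. This is a theorem of Krein–Šmulian type.
3. The map $t_i\mapsto f(i)$ extends to the local completion of the span of the $t_i$, which is $Y'_b$ by (2).
4. $Y'_b$ is bornological, so the extension, being bounded on bounded sets, is continuous.

### 1.3 What is new

The main contribution is the proof in Section 2. It defines $u$ by a formula on its natural domain and considers $C=\{x:p(ux)\le1\}$ for a continuous seminorm $p$ on $E$. It then shows directly that
$$C^{\circ\circ}\subset 5C .$$
For $p=0$ this says that $u$ is defined everywhere. For general $p$ it gives the continuity of $u$.

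The proof uses no inductive limits, local completions, reflexivity or bornologicity. It does not quote the Krein–Šmulian, Alaoglu, Baire or closed graph theorem. Two of its devices are known. Passing to limits by means of $G$ and local completeness is the idea of [BFJ]. Step 2 is the Banach–Schauder iteration, familiar from the open mapping theorem and from proofs of the Krein–Šmulian theorem. It is written out in full.

I take Theorem A as the main theorem of [K]. Since that paper does not single one out, Sections 3 and 4 prove its other extension theorems and its representation theorem as well, two of them under weaker hypotheses. Section 5 determines the barrelled Schwartz spaces for which Theorem 1 holds.

## 2. Proof of Theorem 1

Let $D$ be the set of $x\in Y'$ for which there is a vector $ux\in E$ with
$$g(ux)=x(Rg)\qquad\text{for all }g\in G. \tag{1}$$
Since $G$ separates points, $ux$ is unique. Thus $D$ is a subspace and $u\colon D\to E$ is linear. By (W), $t_i\in D$ and $u(t_i)=f(i)$. Since $G$ determines boundedness, (1) shows that
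$$u\text{ maps pointwise bounded subsets of }D\text{ to bounded subsets of }E. \tag{2}$$
We must prove that $D=Y'$ and that $u$ is continuous on $Y'_\kappa$.

Choose a base $(V_n)$ of closed absolutely convex zero neighbourhoods of $Y$ such that $2V_{n+1}\subset V_n$ and, for every $\varepsilon>0$, finitely many translates of $\varepsilon V_n$ cover $V_{n+1}$. Fix a continuous seminorm $p$ on $E$, possibly zero, and put
$$C=\{x\in D:p(ux)\le 1\},\qquad C_n=C\cap V_n^\circ,\qquad W_n=C_n^\circ,\qquad K=C^\circ .$$
The absolutely convex sets $C_n$ increase to $C$, so the closed sets $W_n\subset Y$ decrease to $K$.

**Step 1: $C_n$ is weak\* closed, and hence $W_n^\circ=C_n$.**

Let $x$ lie in the weak\* closure of $C_n$. Then $x\in V_n^\circ$. For each $k$ choose a finite set $A_k$ with $V_{n+1}\subset A_k+2^{-k}V_n$, and then $x_k\in C_n$ with $|x-x_k|\le2^{-k}$ on $A_k$. As $|x-x_k|\le2$ on $V_n$,
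$$|x-x_k|\le3\cdot2^{-k}\quad\text{on }V_{n+1}.$$
So $x_k\to x$ pointwise, and the sequence $2^k(x_{k+1}-x_k)$ is pointwise bounded. By (2), the vectors $2^k(ux_{k+1}-ux_k)$ lie in a closed bounded absolutely convex set $B$. The series $\sum_k(ux_{k+1}-ux_k)$ therefore converges in the Banach space $E_B$, so $ux_k$ tends to some $e$ in $E$. Passing to the limit gives $g(e)=x(Rg)$ for all $g\in G$, and $p(e)\le1$. Hence $x\in C_n$.

**Step 2: $W_n\subset4V_n+K$.**

By Step 1,
$$(V_n+W_{n+1})^\circ\subset V_n^\circ\cap C_{n+1}=C_n .$$
Taking polars gives
$$W_n\subset\overline{V_n+W_{n+1}}\subset2V_n+W_{n+1}.$$
Given $w\in W_n$, we can thus choose successively $v_j\in2V_j$, for $j\ge n$, with $w-(v_n+\dots+v_j)\in W_{j+1}$. We have $v_m+\dots+v_j\in4V_m$ whenever $n\le m\le j$. Since $Y$ is complete, $\sum_j v_j$ converges to some $v\in4V_n$. The $W_j$ are closed and decreasing, so $w-v\in K$.

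**Step 3: conclusion.**

Let $x\in K^\circ$ and choose $n$ with $x\in V_n^\circ$. By Step 2, $|x|\le5$ on $W_n$. By Step 1, $x\in5C_n$. Thus
$$K^\circ\subset5C. \tag{3}$$

First take $p=0$. Then $C=D$ is a subspace containing every $t_i$, so $K=\{0\}$. Now (3) says that $D=Y'$.

Next take any $p$. By (2), $V_n^\circ\subset c_nC$ for some $c_n>0$, and so $K\subset c_nV_n$ for every $n$. The covering property of the $V_n$ makes $K$ precompact. Being closed in a complete space, the absolutely convex set $K$ is compact. Now (3) says that $p\circ u\le5$ on the zero neighbourhood $K^\circ$ of $Y'_\kappa$. So $u$ is continuous. ∎

This proves Theorem 1 and Theorem A.

## 3. The other extension theorems

From now on we also use the following textbook facts [S, Chapters III and IV].

- Weakly bounded sets are bounded (Mackey).
- The dual of $Y'_\kappa$ is $Y$ (Mackey–Arens). Hence a subspace of $Y'$ that separates points is dense in $Y'_\kappa$.
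- Polars of zero neighbourhoods are compact in $Y'_\kappa$ (Alaoglu–Bourbaki).
- A compact absolutely convex set spans a Banach space.
- $B_r$-complete spaces are complete.

Here $E$ is *$B_r$-complete* if $E'$ is the only weak\* dense subspace of $E'$ that meets the polar of every zero neighbourhood in a weak\* closed set. A space is *semi-Montel* if its bounded sets are relatively compact. It is a *BC-space* if every linear map with closed graph from a Banach space into it is continuous.

Let $Y$ and $E$ now be arbitrary. Let $(t_i)_{i\in U}\subset Y'$ and the subspace $G\subset E'$ separate points, and let $f$ satisfy (W). Define $D$ and $u$ by (1). We consider one more condition:

> **(L)** for each continuous seminorm $q$ on $Y$ there is $w\colon U\to[0,\infty)$ such that $q\le\sup_i w(i)|t_i|$ and $N=\{w(i)f(i):i\in U\}$ is bounded.

**Theorem 2.** *In each of the following cases, some element of $Y\varepsilon E$ maps $t_i$ to $f(i)$ for all $i\in U$.*

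- *(a) $Y$ is a semi-Montel BC-space and $G=E'$. Either $E$ is complete, or $E$ is sequentially complete and $D$ is sequentially dense in $Y'_\kappa$.*
- *(b) (L) holds, $G=E'$, and $E$ is semi-Montel.*
- *(c) (L) holds, $Y$ is Fréchet–Schwartz, $G$ is dense in $E'_b$, and $E$ is locally complete.*
- *(d) (L) holds, $Y$ is semi-Montel, and $E$ is $B_r$-complete.*
- *(e) $Y$ is semi-Montel, $E$ is complete, and $E$ has a base of zero neighbourhoods of the form $B^\circ$ with $B\subset G$ and $R(B)$ bounded.*

Applying $S$ and consistency gives Kruse's theorems as follows.

Case (a) is [K, Theorem 3.13]. His condition $\mathscr R_f^t(x)\in E$ means $x\in D$.

In [K, §4], the set $U$ "fixes the topology" and $f$ belongs to the "$lb$-restriction space". These assumptions give the two halves of (L), with $w$ a multiple of one of his weights, extended by zero. So (b) gives [K, Theorem 4.7], and (c) and (d) give [K, Theorem 4.19]. His assumptions that $U$ is chain-structured and that the weights are diagonally dominated and increasing are not needed.

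Case (e), applied to the multiples of his sets $B_n$, gives [K, Theorem 5.5]. In (d) and (e) he assumes that $Y$ is Fréchet–Schwartz, and in (e) that $E$ is Fréchet.

*Proof.* The map $T=(t_i)\colon Y\to\mathbb K^U$ is continuous and injective. Put
$$H=\{e'\in E':e'\circ f\in TY\}\supset G,\qquad Re'=T^{-1}(e'\circ f)\quad(e'\in H).$$
Under (L) we have
$$q(Re')\le\sup_{e\in N}|e'(e)|\qquad(e'\in H). \tag{4}$$

**Case (c).** By (4), $R|_G$ is strongly continuous. Since $Y$ is complete, it extends continuously to $E'_b$. The identity $TRe'=e'\circ f$ persists by continuity, so $H=E'$. Apply Theorem 1 with $E'$ in place of $G$.

In the other cases we verify:

> **(∗)** $H=E'$, and $R$ maps equicontinuous sets to relatively compact sets.

Suppose that (∗) holds, and form $D$ and $u$ with $G=E'$. For a continuous seminorm $p$ on $E$,
$$p(ux)=\sup\{|x(Re')|:|e'|\le p\}\qquad(x\in D).$$
So $u$ is $\kappa$-continuous on the dense subspace $D$. If a net $(x_\alpha)$ in $D$ tends to $x$ in $Y'_\kappa$, then $(ux_\alpha)$ is Cauchy. If this net converges, its limit satisfies (1), so $x\in D$. Hence (∗) finishes the proof in three situations: $D=Y'$ is already known; $E$ is complete; or $E$ is sequentially complete and $D$ is sequentially dense.

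**Case (a).** Let $B\subset E'$ be the polar of a zero neighbourhood. On the Banach space $E'_B$ the map $TR$ is continuous, so $R$ has closed graph. Thus $R(B)$ is bounded, and (∗) holds.

**Case (b).** The closed absolutely convex hull of $N$ is compact. So $R\colon E'_\kappa\to Y$ is continuous by (4), which gives (∗). Also $x\circ R\in(E'_\kappa)'=E$ for every $x\in Y'$, that is, $D=Y'$.

**Cases (d) and (e).** If $K\subset Y$ is compact and absolutely convex, then $TK$ is closed in $\mathbb K^U$. So $R^{-1}(K)=\{e'\in E':e'\circ f\in TK\}$ is weak\* closed and absolutely convex. As $Y$ is semi-Montel, we obtain
$$B\subset H,\ R(B)\text{ bounded}\ \Longrightarrow\ B^{\circ\circ}\subset H,\ R(B^{\circ\circ})\text{ relatively compact}. \tag{5}$$

In (e), every equicontinuous set lies in one of the sets $B^{\circ\circ}$, so (∗) holds.

In (d), let $V$ be a zero neighbourhood of $E$ and put $B=H\cap V^\circ$. By (4), $R(B)$ is bounded. By (5), $B^{\circ\circ}\subset H\cap V^\circ=B$, so $B$ is weak\* closed. Since $H$ is weak\* dense, $B_r$-completeness gives $H=E'$. Then (5) gives (∗), and $E$ is complete. ∎

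The arguments for (a) and (b) are condensed versions of those in [K]. The argument for (d) follows the idea of Arendt and Nikolski [AN].

## 4. The sequence space representation

**Theorem 3** ([K, Theorem 6.1]). *Let $E$ be locally complete and let $G\subset E'$ determine boundedness. Let $Y=\mathcal F(\Omega)$ and $\mathcal F(\Omega,E)$ be $\varepsilon$-into-compatible, and likewise $\ell=\ell(\mathbb N)$ and $\ell(\mathbb N,E)$, with embeddings $S_Y$ and $S_\ell$. Assume that $e'\circ h\in\ell$ for all $e'\in E'$ and $h\in\ell(\mathbb N,E)$.*

*Let $(t_n)$ be the coefficient functionals of an equicontinuous Schauder basis of $Y$, and suppose that $T=(t_n)\colon Y\to\ell$ is an isomorphism. Let $T^E\colon\mathcal F(\Omega,E)\to E^{\mathbb N}$ be such that $(T^E,T)$ is strong and consistent. Suppose that*

- *(i) $Y$ is Fréchet–Schwartz, or*
- *(ii) $Y$ is a semi-Montel BC-space, $E$ is sequentially complete and $G=E'$.*

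*Then $\mathcal F_G(\mathbb N,E)=\ell(\mathbb N,E)$, both $S_Y$ and $S_\ell$ are onto, and*
$$T^E=S_\ell\circ(T\varepsilon\,\mathrm{id}_E)\circ S_Y^{-1}$$
*is a topological isomorphism of $\mathcal F(\Omega,E)$ onto $\ell(\mathbb N,E)$. Here $(T\varepsilon\,\mathrm{id}_E)u=u\circ T^t$.*

*Proof.* Since $T$ is an isomorphism, so is $T\varepsilon\,\mathrm{id}_E\colon Y\varepsilon E\to\ell\varepsilon E$. Thus $J=S_\ell\circ(T\varepsilon\,\mathrm{id}_E)$ is a topological embedding, and consistency gives
$$Ju=(u(t_n))_n=T^ES_Yu .$$
We claim that
$$\mathcal F_G(\mathbb N,E)\subset J(Y\varepsilon E)\subset\ell(\mathbb N,E)\subset\mathcal F_G(\mathbb N,E).$$
The last two inclusions follow directly from the hypotheses. In case (i), the first is Theorem 1.

In case (ii), the basis projections $P_k$ are equicontinuous and tend pointwise to the identity, hence uniformly on compact sets. So each $x\in Y'$ is the $\kappa$-limit of the functionals $x\circ P_k\in\operatorname{span}\{t_n\}\subset D$. The first inclusion now follows from Theorem 2(a).

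All these spaces therefore coincide, and $S_\ell$ is onto. If $F\in\mathcal F(\Omega,E)$, strength gives $T^EF\in\mathcal F_G(\mathbb N,E)$. Hence $T^EF=T^ES_Yu$ for some $u$, and $F=S_Yu$ by the uniqueness noted after Theorem A. So $S_Y$ is onto and $T^E=JS_Y^{-1}$. ∎

## 5. The role of metrisability

The following proposition, which I have not seen stated, is not needed above. It shows that Theorem 1 itself implies a statement of Krein–Šmulian type, so every proof must contain or quote something that does the work of Step 2.

**Proposition 4.** *Theorem 1 holds for every $B_r$-complete Schwartz space $Y$. Conversely, a barrelled space $Y$ for which it holds, for all $E$, $G$, $(t_i)$ and $f$, is $B_r$-complete.*

*Proof.* Let $Y$ be a $B_r$-complete Schwartz space. Step 1 does not use metrisability, so $C\cap V^\circ$ is weak\* closed for every $p$ and every zero neighbourhood $V$. Taking $p=0$ gives $D=Y'$.

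Let $e'\in E'$. Intersecting over $p=k|e'|$, $k\in\mathbb N$, shows that $\ker(e'\circ u)$ meets every $V^\circ$ in a weak\* closed set. So this kernel is not a dense proper hyperplane, and it is therefore weak\* closed. Thus $e'\circ u$ is evaluation at a point of $Y$. In the notation of Section 3, $H=E'$ and $x(Re')=e'(ux)$ for all $x\in Y'$.

It follows that $R$ maps equicontinuous sets to weakly bounded sets. These are relatively compact in the complete Schwartz space $Y$. So (∗) holds and $u$ is continuous.

Conversely, let $Y$ be barrelled. Let $X\subset Y'$ be a weak\* dense subspace with every $X\cap V^\circ$ weak\* closed, and put $E=(X,\sigma(X,Y))$. A closed bounded subset of $E$ is equicontinuous, so it is a closed subset of some compact set $X\cap V^\circ$. Hence $E$ is locally complete.

Apply the theorem with $G=E'=Y$, $U=X$ and $t_x=f(x)=x$. We obtain a continuous map $u\colon Y'_\kappa\to E$ that is the identity on the dense subspace $X$. Therefore $ux=x$ for all $x\in Y'$, and $X=Y'$. ∎

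The test function space $\mathcal D(\Omega)$ on a nonempty open set $\Omega\subset\mathbb R^d$ is a complete barrelled Schwartz space, and Valdivia [V] proved that it is not $B_r$-complete. So "Fréchet" cannot be weakened to "complete" in Theorem 1.
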